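\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short self-contained proof of Bose--Einstein condensation in the interacting Kac--Luttinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Boccato, Kerner and Pechmann proved that a weakly interacting Bose gas among Poissonian hard balls in dimension $d\ge2$ condenses completely, at zero temperature, into the minimizer of a Hartree-type functional. Their proof rests on a deep theorem of Sznitman on the spectral gap of the one-particle Laplacian. We give an elementary proof of their result under the same hypotheses. It includes a short new proof of the gap theorem, which needs neither the enlargement of obstacles nor a Faber--Krahn inequality, and which gives a linear bound on the probability of a small gap.
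\end{abstract}

\section{Introduction}

Bose--Einstein condensation (BEC) occurs when a positive fraction of the particles of a Bose gas share one quantum state. For trapped gases in the mean-field limit this state minimizes a Hartree functional, and the proofs exploit a gap in the one-particle spectrum \cite{GS,Lewin}. In a disordered medium the gap is random and closes as the system grows. Most of the difficulty then lies in showing that it does not close too fast.

Kac and Luttinger \cite{KL1,KL2} proposed to study bosons among hard balls centred at the points of a Poisson process. For $N$ particles at fixed density, Sznitman \cite{Sz23} proved that the one-particle gap is at least of order $(\ln N)^{-1-2/d}$ with probability close to one. Together with \cite{KPS}, this settled the nature of the condensate in the noninteracting gas. Boccato, Kerner and Pechmann \cite[Theorem~4.2]{BKP} then obtained complete BEC for interactions whose energy per particle is a small multiple of this gap. More recently, the same authors and Spitzer \cite[Theorem~4]{BKPS} gave a short argument for condensation into the ground state of the Laplacian. At the borderline interaction strength it does not yield complete BEC, as they point out. Both papers take Sznitman's theorem as an input. Its proof is long: it combines the method of enlargement of obstacles \cite[Chapter~4]{Sz98}, a quantitative Faber--Krahn inequality, the localization of eigenfunctions near almost spherical clearings, and a deconcentration estimate.

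The purpose of this paper is to prove \cite[Theorem~4.2]{BKP}, stated below as Theorem~\ref{thm:BEC}, from textbook facts alone. We simplify both halves of the argument.

In the many-body half we keep the use of Onsager's inequality \cite{Ons}, \cite[Lemma~3.3]{Lewin} from \cite{BKP}. However, a one-line bound on the chemical potential replaces the positivity and uniqueness theory of the minimizer and the comparison of operators on different components in \cite[Section~3]{BKP}.

In the probabilistic half we never determine the shape or the size of the optimal clearing. A small gap has two possible causes: two distant boxes have nearly equal principal eigenvalues, or one box has two low eigenvalues. We control the first by a coupling that adds a few obstacles, cuts out thin slabs and dilates what remains. We exclude the second by observing that the maximum of a second eigenfunction lies in an empty cell which the negative part of that eigenfunction does not use. The division into these two cases, and the idea of lowering an eigenvalue by a dilation of relative size $1/\ln N$, come from \cite{Sz23}. Adding independent points is the sprinkling device of percolation theory. The heat flow argument at the maximum of an eigenfunction is borrowed from nodal geometry \cite{St,GM}, and a comparison of the ground state with nearly empty boxes appears, on the lattice, in \cite{DFSX}.

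Section~\ref{sec:model} fixes the model. Section~\ref{sec:hartree} bounds the depletion of the condensate in terms of the gap, Section~\ref{sec:gap} estimates the gap, and Section~\ref{sec:BEC} combines the two. A reader who accepts Sznitman's results, as \cite{BKP} does, can skip the proofs in Section~\ref{sec:gap}.

\section{The model}\label{sec:model}

\subsection{The underlying random model}

Fix $d\ge2$ and $\nu,r,\rho>0$. Let $\omega$ be a Poisson point process of intensity $\nu$ on $\R^d$, and let $O$ be the union of the closed balls of radius $r$ centred at its points. For a bounded open set $U$ put $U^\omega:=U\setminus O$. We write $\lambda_1(U)\le\lambda_2(U)\le\dots$ for the Dirichlet eigenvalues of $-\Delta$ in $U^\omega$, counted with multiplicity and equal to $\infty$ if $U^\omega=\emptyset$. They depend only on the points of $\omega$ within distance $r$ of $U$. The particles are confined to $\Lambda_N^\omega$, where
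\[
\Lambda_N:=(-L_N/2,L_N/2)^d,\qquad L_N:=(N/\rho)^{1/d},
\]
and we abbreviate $e_k:=\lambda_k(\Lambda_N)$. The letters $c,C$ denote positive constants that depend only on $d,\nu,r,\rho$. Eigenfunctions of the Laplacian are taken real and are extended by zero.

Let $p_\tau(x):=(4\pi\tau)^{-d/2}\e^{-|x|^2/4\tau}$. The Dirichlet heat kernel of any open set lies between $0$ and $p_\tau(x-y)$ \cite[Section~2.1]{Dav}. Hence a Dirichlet eigenfunction $\psi$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{eq:heat}
\psi_+\le\e^{\lambda\tau}\,p_\tau*\psi_+\qquad\text{on $\R^d$, for all }\tau>0 .
\end{equation}
Applying this to $\pm\psi$ with $\tau=1/\lambda$ and using the Cauchy--Schwarz inequality, we get the familiar bound
\begin{equation}\label{eq:sup}
\|\psi\|_\infty\le C\lambda^{d/4}\|\psi\|_2 .
\end{equation}

\subsection{The many-particle Hamiltonian}

As in \cite{BKP}, the pair potential $v_N\in(L^1\cap L^\infty)(\R^d)$ is nonnegative and even, and its Fourier transform is nonnegative and integrable. In particular, we may take $v_N$ continuous. The Hamiltonian
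\[
H_N^\omega:=-\sum_{j=1}^N\Delta_j+\sum_{1\le i<j\le N}v_N(x_i-x_j)
\]
acts on the symmetric functions in $L^2((\Lambda_N^\omega)^N)$, with Dirichlet boundary conditions. We denote by $\Psi$ any normalized ground state, and by $\varrho^{(1)}$ its one-particle density matrix, normalized to have trace one.

\section{The Hartree-type functional}\label{sec:hartree}

In this section $N$ and $\omega$ are fixed, with $e_1<e_2$. The normalized ground state $\phi$ of $-\Delta$ in $\Lambda_N^\omega$ then lives on a single component $D$, because its restriction to any component solves the same eigenvalue equation. Let $u$ minimize
\[
\cE[f]:=\|\nabla f\|_2^2+\frac{N-1}2\iint v_N(x-y)|f(x)|^2|f(y)|^2\,\ud x\,\ud y
\]
among all $f\in H^1_0(D)$ with $\|f\|_2=1$. A minimizer exists since $H_0^1(D)$ embeds compactly in $L^2$ and the quartic term is continuous on $L^2$. The occupation number of $u$ is
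\[
n_N^\omega:=N\langle u,\varrho^{(1)}u\rangle\in[0,N].
\]
For the remaining $\omega$, those with $e_1=e_2$, we put $n_N^\omega:=0$.

\begin{prop}\label{prop:depletion}
Let $a:=N\|v_N\|_1\|\phi\|_\infty^2$, and suppose that $g:=e_2-e_1-a>0$. Then
\[
1-\frac{n_N^\omega}N\le\frac{v_N(0)}{2g}.
\]
\end{prop}

\begin{proof}
Put $W:=(N-1)\,v_N*|u|^2\ge0$, $I:=\int W|u|^2$, and $h:=-\Delta+W$ on $L^2(\Lambda_N^\omega)$. The Euler--Lagrange equation reads $hu=\mu u$. It holds on all of $\Lambda_N^\omega$, since $h$ is a direct sum over the components. Here $\mu=\|\nabla u\|_2^2+I=\cE[u]+I/2$, and therefore
\[
\mu=2\cE[u]-\|\nabla u\|_2^2\le2\cE[\phi]-e_1\le e_1+a=e_2-g .
\]
Since $h\ge-\Delta$, at most one eigenvalue of $h$ lies below $e_2$. So $\mu$ is that eigenvalue, and
\begin{equation}\label{eq:hgap}
h\ge\mu+g\,q,\qquad q:=1-|u\rangle\langle u| .
\end{equation}
As $\widehat v_N\ge0$, we have $\iint v_N(x-y)\,\alpha(\ud x)\alpha(\ud y)\ge0$ for every finite signed measure $\alpha$. The choice $\alpha=\sum_j\delta_{x_j}-(N-1)|u|^2\,\ud x$ gives Onsager's inequality
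\[
\sum_{i<j}v_N(x_i-x_j)\ge\sum_jW(x_j)-\frac{N-1}2\,I-\frac N2\,v_N(0).
\]
Together with \eqref{eq:hgap} and $\mu-I/2=\cE[u]$, it yields
\[
H_N^\omega\ge N\cE[u]+g\sum_jq_j-\frac N2\,v_N(0).
\]
Take the expectation in $\Psi$. The left side is at most $\langle u^{\otimes N},H_N^\omega u^{\otimes N}\rangle=N\cE[u]$, and $\langle\Psi,\sum_jq_j\Psi\rangle=N-n_N^\omega$.
\end{proof}

\begin{remark}
Uniqueness of $u$ was not needed, but it follows when $g>0$. For normalized $f\in H^1_0(\Lambda_N^\omega)$, the choice $\alpha=(|f|^2-|u|^2)\,\ud x$ gives $\cE[f]\ge\langle f,hf\rangle-I/2\ge\cE[u]+g\|qf\|_2^2$. So $u$ is, up to a phase, the condensate wave function of \cite{BKP}.
\end{remark}

\section{The spectral gap}\label{sec:gap}

We use the abbreviations
\[
V:=\ln N,\qquad m:=\ln V,\qquad\gamma:=V^{-1-2/d},\qquad T:=d\pi^2(4\nu/V)^{2/d}.
\]
The goal of this section is the following quantitative form of \cite[Theorem~6.1]{Sz23}.

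\begin{prop}\label{prop:gap}
For all sufficiently small $\sigma>0$,
\[
\liminf_{N\to\infty}\PP\big(e_1\le T\text{ and }e_2-e_1\ge\sigma\gamma\big)\ge1-C\sigma .
\]
\end{prop}

Throughout the section $N$ is large. How large, and the rate in $o(\cdot)$, may depend on $\sigma$ but not on $\omega$ or on the energy $t$. Since $d\ge2$, we have for every fixed $p$
\begin{equation}\label{eq:scales}
m^pT\to0\qquad\text{and}\qquad V^p\e^{-\nu m^d}\to0 .
\end{equation}
Choose $\ell\in[V^3,2V^3]$ such that $2L_N/\ell$ is an integer, and set
\[
Q:=(0,\ell)^d,\qquad F(t):=\PP(\lambda_1(Q)\le t).
\]
We partition $\R^d$ into half-open cubes of side $m$, called \emph{cells}. A cell is \emph{empty} if it contains no point of $\omega$, which has probability $\e^{-\nu m^d}$.

\subsection{The lowest eigenvalue in a box}

We first show that a ground state of low energy lives essentially on the empty cells. Let $E$ be the union of the empty cells at distance less than $2r$ from $Q$.

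\begin{lemma}\label{lem:cells}
We have $\PP(|E|>4V/\nu)\le N^{-2}$. Suppose that $|E|\le4V/\nu$ and $\lambda:=\lambda_1(Q)\le2T$. Let $\varphi\ge0$ be a normalized ground state in $Q^\omega$, and put $\varphi^*(x):=\sup_{|y-x|<2r}\varphi(y)$. Then, for a constant $c_1>0$,
\begin{equation}\label{eq:cells}
\int_{\R^d\setminus E}\varphi^*\le Cm^{d+2}V^{1/2-2/d}\qquad\text{and}\qquad\lambda\ge c_1V^{-2/d}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, at most $\e^{\nu m^d/2}$ cells lie within distance $2r$ of $Q$. The probability that at least $k:=\lceil4V/(\nu m^d)\rceil$ of them are empty is therefore at most $\e^{-k\nu m^d/2}\le N^{-2}$.

Let $w:=p_{2m^2}*\varphi$. Then $\int w=\int\varphi$, and $w\ge\e^{-2\lambda m^2}\varphi$ by \eqref{eq:heat}. As $\varphi$ vanishes on $O$,
\[
\int_Ow=\int\varphi-\int_{\R^d\setminus O}w\le2\lambda m^2\|\varphi\|_1 .
\]
For $|x-y|\le dm$ we have $p_{m^2}(y-\cdot)\le Cp_{2m^2}(x-\cdot)$, so \eqref{eq:heat} also gives $\varphi(y)\le Cw(x)$. Hence $\sup_K\varphi^*\le C\inf_Kw$ for every cell $K$. If $K$ is not empty, then $|K\cap O|\ge c$, and thus $\int_K\varphi^*\le Cm^d\int_{K\cap O}w$. On the empty cells outside $E$ we have $\varphi^*=0$. Summing over the cells,
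\begin{equation}\label{eq:L1}
\int_{\R^d\setminus E}\varphi^*\le Cm^{d+2}\lambda\|\varphi\|_1 .
\end{equation}
The right side is $o(\|\varphi\|_1)$ by \eqref{eq:scales}, and $\varphi\le\varphi^*$. It follows that $\|\varphi\|_1\le2\int_E\varphi\le2|E|^{1/2}\le CV^{1/2}$. Inserting this in \eqref{eq:L1} gives the first bound in \eqref{eq:cells}. The second follows from $1\le\|\varphi\|_\infty\|\varphi\|_1\le C\lambda^{d/4}V^{1/2}$, where we used \eqref{eq:sup}.
\end{proof}

The next lemma says that $F$ varies slowly on the scale $\gamma$.

\begin{lemma}\label{lem:wegner}
For each sufficiently small $\sigma>0$ and all large $N$,
\[
F(t)\le(1+C\sigma)\,F(t-\sigma\gamma)+N^{-2}\qquad\text{for all }t\le2T .
\]
\end{lemma}

\begin{proof}
Let $\theta:=2\sigma/(c_1V)\le1/V$ and $s:=(1-\theta)^{-1}$. We build a new configuration $\omega'$ from $\omega$ in three steps, using independent additional randomness.
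\begin{enumerate}[(1)]
\item Add a Poisson process $\xi$ of intensity $\nu(s^d-1)\le C\theta$.
\item Choose $b_1,\dots,b_d$ independently and uniformly in $(0,\ell/2)$. Delete the union $S$ of the slabs $\{b_i\le x_i<b_i+\theta\ell\}$, and close the gaps by decreasing each coordinate $x_i\ge b_i+\theta\ell$ by $\theta\ell$.
\item Dilate by the factor $s$.
\end{enumerate}
Steps (2) and (3) define a bijection $\Phi:\R^d\setminus S\to\R^d$ that multiplies volumes by $s^d$ and maps $Q\setminus S$ onto $Q$. Hence $\omega':=\Phi((\omega\cup\xi)\setminus S)$ is again a Poisson process of intensity $\nu$. Let $\lambda'$ be the value of $\lambda_1(Q)$ for $\omega'$.

Fix $\omega$ with $|E|\le4V/\nu$ and $\lambda\le2T$, in the notation of Lemma~\ref{lem:cells}. We claim that $\lambda'\le\lambda-\sigma\gamma$ with conditional probability at least $1-C\sigma$. This gives $F(t-\sigma\gamma)\ge(1-C\sigma)(F(t)-N^{-2})$, and hence the lemma.

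Let $A_1$ be the open $2r$-neighbourhood of $\xi$, and $A_2$ the $2V^2$-neighbourhood of $S$. The process $\xi$ meets $E$ with probability at most $C\theta|E|\le C\sigma$. By \eqref{eq:cells}, the sum $\sum_{x\in\xi\setminus E}\varphi^*(x)$ has mean at most $Cm^{d+2}V^{-1/d}\gamma^{1/2}$, so it exceeds $\gamma^{1/2}/m$ with probability $o(1)$. Each point of $Q$ belongs to $A_2$ with probability at most $C/V$, so $\int_{A_2}\varphi^2$ has mean $o(1)$. With probability at least $1-C\sigma$ we therefore have
\begin{equation}\label{eq:mass}
\int_{A_1}\varphi^2\le C\Big(\sum_{x\in\xi}\varphi^*(x)\Big)^2\le\frac{C\gamma}{m^2}\qquad\text{and}\qquad\int_{A_2}\varphi^2\le\frac14 .
\end{equation}
Assume \eqref{eq:mass}. With $\beta(z):=\min\{1,(z-1)_+\}$, define the cutoff
\[
\chi(x):=\beta\big(\dist(x,\xi)/r\big)\,\beta\big(\dist(x,S)/V^2\big).
\]
It equals $1$ outside $A_1\cup A_2$. Thus $\|\chi\varphi\|_2^2\ge1/2$ and $\|\varphi\nabla\chi\|_2^2\le C\gamma/m^2+2V^{-4}=o(\gamma)$.

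The function $\chi\varphi$ vanishes within distance $r$ of $\omega\cup\xi$ and within distance $V^2\ge r$ of $S$. Closing the gaps therefore creates no discontinuity and moves no obstacle onto its support, and the dilation only increases distances. So $(\chi\varphi)\circ\Phi^{-1}\in H_0^1(Q^{\omega'})$. Testing the eigenvalue equation with $\chi^2\varphi$ gives $\|\nabla(\chi\varphi)\|_2^2=\lambda\|\chi\varphi\|_2^2+\|\varphi\nabla\chi\|_2^2$. Since $\theta\lambda\ge2\sigma\gamma$ by \eqref{eq:cells}, we conclude that
\[
\lambda'\le(1-\theta)^2\,\frac{\|\nabla(\chi\varphi)\|_2^2}{\|\chi\varphi\|_2^2}\le\lambda-\theta\lambda+o(\gamma)\le\lambda-\sigma\gamma .\qedhere
\]
\end{proof}

\subsection{The second eigenvalue in a box}

Two low eigenvalues in one box are much less likely than one.

\begin{lemma}\label{lem:second}
Let $U$ be an open rectangular box with sides at most $3\ell$. Then
\[
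\PP(\lambda_2(U)\le t)\le V^{-2}\,\PP(\lambda_1(U)\le t)\qquad\text{for all }t\le2T .
\]
\end{lemma}

\begin{proof}
For a cell $K$ put $K^+:=\{x:\dist(x,K)\le r\}$. We claim that if $\lambda:=\lambda_2(U)\le2T$, then some empty cell $K\subset U$ satisfies $\lambda_1(U\setminus K^+)\le\lambda$. This suffices. Indeed, $\lambda_1(U\setminus K^+)$ does not depend on the points of $\omega$ in $K$, and it is at least $\lambda_1(U)$. A union bound over $K$ then gives
\[
\PP(\lambda_2(U)\le t)\le|U|\,\e^{-\nu m^d}\,\PP(\lambda_1(U)\le t),
\]
and \eqref{eq:scales} applies.

To prove the claim, let $\varphi\ge0$ be a ground state in $U^\omega$, and let $\psi\perp\varphi$ be an eigenfunction with eigenvalue $\lambda$. Normalize it so that $\sup\psi=\|\psi\|_\infty=1$, and pick $x_0$ with $\psi(x_0)\ge\e^{-\lambda m^2}$. By \eqref{eq:heat},
\[
\int p_{m^2}(x_0-y)\big(1-\psi_+(y)\big)\,\ud y\le1-\e^{-2\lambda m^2}\le2\lambda m^2 .
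\]
Write $B_R$ for the open ball of radius $R$ about $x_0$. Since $0\le1-\psi\le2(1-\psi_+)$, and $p_{m^2}(x_0-\cdot)\ge cm^{-d}$ on $B_{dm}$, we obtain
\[
\int_{B_{dm}}(1-\psi)\le Cm^{d+2}\lambda=o(1).
\]
So $\psi$ has average at least $1/2$ over every ball of radius $r$ in $B_{dm}$. On the other hand, every point outside $U^\omega$ lies in a closed ball of radius $r$ on which $\psi=0$, namely an obstacle or a ball outside $U$. Hence $B_{dm-2r}\subset U^\omega$.

For $y\in B_{dm-3r}$ the function $x\mapsto\psi(x)-\lambda|x-y|^2/(2d)$ is superharmonic in $B_{dm-2r}$. Averaging it over the ball of radius $r$ about $y$ gives $\psi(y)\ge1/2-\lambda r^2>0$. Consequently, the cell $K$ containing $x_0$ is empty and lies in $U$, and $\psi>0$ on a neighbourhood of $K^+$.

If $\psi_-\ne0$, then $\psi_-$ vanishes near $K^+$ and has Rayleigh quotient $\lambda$. If $\psi_-=0$, then $\int\varphi\psi=0$ forces $\varphi$ to vanish near $K^+$. In both cases $\lambda_1(U\setminus K^+)\le\lambda$.
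\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

Put $\delta:=\sigma\gamma$. Cover $\Lambda_N$ by the overlapping cubes
\[
Q_j:=Q+\tfrac\ell2\,j-\tfrac{L_N}2(1,\dots,1),\qquad j\in\{0,\dots,2L_N/\ell-2\}^d .
\]
Their number $J$ satisfies $cNV^{-3d}\le J\le N$. Write $i\sim j$ if $|i-j|_\infty\le2$, and let
\[
X_j:=\lambda_1(Q_j),\qquad Y_j:=\min_{i\not\sim j}X_i,\qquad U_j:=\bigcup_{i\sim j}Q_i .
\]
Each $X_j$ has distribution function $F$. It is independent of $Y_j$, because cubes with $i\not\sim j$ are at distance at least $\ell/2>2r$.

\medskip\noindent\emph{Localization.}
There are smooth functions $\chi_i$ on $\Lambda_N$, with $\chi_i$ vanishing near $\Lambda_N\setminus Q_i$, such that $\sum_i\chi_i^2=1$ and $\sum_i|\nabla\chi_i|^2\le C\ell^{-2}\le\delta$. The same holds for the box $U_j$ and the cubes that form it. The IMS formula, obtained by expanding the squares, gives $\|\nabla f\|_2^2\ge\sum_i\|\nabla(\chi_if)\|_2^2-\delta\|f\|_2^2$. It implies, for every $j$,
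\begin{equation}\label{eq:IMS}
\lambda_1(U_j)\ge\min_{i\sim j}X_i-\delta\qquad\text{and}\qquad e_2\ge\min\{\lambda_2(U_j),Y_j\}-\delta .
\end{equation}
For the second bound, merge the $\chi_i$ with $i\sim j$ into $\chi:=(\sum_{i\sim j}\chi_i^2)^{1/2}$, which satisfies $|\nabla\chi|^2\le\sum_{i\sim j}|\nabla\chi_i|^2$. Then apply the max--min principle, with the single constraint that $\chi f$ be orthogonal to a ground state in $U_j^\omega$.

\medskip\noindent\emph{The relevant energies.}
A given cube of volume $V/(4\nu)$ meets no obstacle with probability at least $N^{-1/2}$, and its lowest Dirichlet eigenvalue is $T$. Hence $F(T)\ge N^{-1/2}\ge V/J$, and
\[
t_*:=\min\{t:F(t)\ge V/J\}\le T .
\]
The variables $X_j$ with $j\in3\mathbb Z^d$ are independent, so
\[
\PP\big(\min_jX_j>t_*\big)\le(1-V/J)^{J/3^d}\to0 .
\]
Suppose that $X_j=\min_iX_i\le t_*$. Then $e_1\le X_j\le T$. If moreover $e_2-e_1<\delta$, then \eqref{eq:IMS} gives $\min\{\lambda_2(U_j),Y_j\}<X_j+2\delta$. So one of the events
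\[
\mathcal A_j:=\{\lambda_2(U_j)\le t_*+2\delta\},\qquad\mathcal B_j:=\{Y_j-2\delta<X_j\le Y_j\le2T\}
\]
occurs. It remains to bound $\sum_j\PP(\mathcal A_j)$ and $\sum_j\PP(\mathcal B_j)$.

\medskip\noindent\emph{Two low eigenvalues in one box.}
By Lemma~\ref{lem:second}, the first bound in \eqref{eq:IMS}, and Lemma~\ref{lem:wegner} with $4\sigma$ in place of $\sigma$,
\[
\PP(\mathcal A_j)\le5^dV^{-2}F(t_*+3\delta)\le CV^{-2}\big(F(t_*-\delta)+N^{-2}\big).
\]
As $F(t_*-\delta)<V/J$, we get $\sum_j\PP(\mathcal A_j)\le C/V\to0$.

\medskip\noindent\emph{Two distant boxes.}
Condition on $Y_j$ and apply Lemma~\ref{lem:wegner} with $2\sigma$ in place of $\sigma$. This gives
\[
\PP(\mathcal B_j)=\mathbb E\big[\big(F(Y_j)-F(Y_j-2\delta)\big)\mathbf 1_{Y_j\le2T}\big]\le C\sigma\,\PP(X_j<Y_j)+N^{-2}.
\]
If $X_{j_0}=\min_iX_i$, then $X_j<Y_j$ is possible only for $j\sim j_0$. Hence $\sum_j\PP(X_j<Y_j)\le5^d$, and $\sum_j\PP(\mathcal B_j)\le C\sigma+N^{-1}$. \qed

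\section{Proof of Bose--Einstein condensation}\label{sec:BEC}

We can now prove the main result, which is \cite[Theorem~4.2]{BKP}.

\begin{theorem}[BEC]\label{thm:BEC}
Let $v_N$ be as in Section~\ref{sec:model}, and assume that $v_N(0)(\ln N)^{1+2/d}\to0$.
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$ there is $\kappa>0$ with the following property. If $\|v_N\|_1\le\kappa N^{-1}(\ln N)^{-2/d}$ for all large $N$, then for every $\zeta>0$
\[
\liminf_{N\to\infty}\PP\Big(\Big|\frac{n_N^\omega}N-1\Big|<\zeta\Big)\ge1-\varepsilon .
\]
\item If $N(\ln N)^{2/d}\|v_N\|_1\to0$, then for every $\zeta>0$
\[
\lim_{N\to\infty}\PP\Big(\Big|\frac{n_N^\omega}N-1\Big|<\zeta\Big)=1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\varepsilon$, Proposition~\ref{prop:gap} provides $\sigma>0$ such that the events
\[
G_N:=\{e_1\le T,\ e_2-e_1\ge\sigma\gamma\}
\]
satisfy $\liminf_N\PP(G_N)\ge1-\varepsilon$. On $G_N$ we have $\|\phi\|_\infty^2\le C/\ln N$ by \eqref{eq:sup}, so that $a\le C_0\kappa\gamma$ for a constant $C_0$. Take $\kappa:=\sigma/(2C_0)$. Then $g\ge\sigma\gamma/2$, and Proposition~\ref{prop:depletion} gives, on $G_N$,
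\[
0\le1-\frac{n_N^\omega}N\le\frac{v_N(0)}{\sigma\gamma}\longrightarrow0 .
\]
This proves (i). Under the hypothesis of (ii), part (i) applies for every $\varepsilon>0$.
\end{proof}

\begin{remark}
In \cite{BKP} the condensate is considered only when two further conditions hold: the fraction $|\Lambda_N^\omega|/|\Lambda_N|$ is within a fixed $\eta>0$ of its mean, and $e_2-e_1$ exceeds a fixed multiple of $N\|v_N\|_1e_1^{d/2}$. This convention does not affect Theorem~\ref{thm:BEC}. The first condition has probability tending to one by Chebyshev's inequality, and the second holds on $G_N$ if $C_0$ is taken large enough.
\end{remark}

\begin{remark}
The bound in \cite[Theorem~6.1]{Sz23} is stated without a rate in $\sigma$. Since Proposition~\ref{prop:gap} is linear in $\sigma$, one may take $\kappa=c\,\varepsilon$ in Theorem~\ref{thm:BEC}(i) for small $\varepsilon$. On the other hand, our argument gives none of the geometric information on clearings that is obtained in \cite{Sz23}.
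\end{remark}

\end{document}
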